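\documentclass[twocolumn,pre]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\Ord}{{\rm O}}

\begin{document}

\title{Greedy detection of community structure in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Communities in networks are often found by Newman's greedy method, which
repeatedly joins the two groups of vertices whose union most increases the
modularity.  The best previous bound on its running time, due to Clauset,
Newman, and Moore, is near-linear only when the resulting dendrogram is
shallow, and their algorithm takes quadratic time on some sparse networks.
Here we give a deterministic algorithm that makes exactly the greedy joins
in time $\Ord(m\log^2n)$ and linear space on every unweighted network with
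$n$ vertices and $m$ edges, whatever the shape of the dendrogram.  The
proof rests on the fact that edge counts are integers.  For weighted
networks we obtain time $\Ord(n\sqrt m\log n)$, and a reduction from
triangle detection indicates that the gap between the two cases is real.
\end{abstract}
\maketitle

\section{Introduction}
Social, biological, and technological networks commonly divide into
communities, groups of vertices with many edges inside them and few between
them, and finding these groups is now a routine step in the analysis of
network data~\cite{GN02,NG04,Fortunato10}.  One of the standard tools is
the greedy method of Newman~\cite{Newman04}.  It starts from single
vertices and keeps joining the pair of adjacent communities that does most
for the modularity~$Q$, producing a tree of joins called a dendrogram.
Newman's implementation takes time $\Ord((m+n)n)$ on a network with $n$
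vertices and $m$ edges.  Clauset, Newman, and Moore (CNM)~\cite{CNM04} gave
one that takes time $\Ord(mh\log n)$, where $h$ is the depth of the
dendrogram.  As far as we know this is still the best bound for the method,
and it is the one quoted in current comparisons~\cite{Bench26}.

The depth can be as large as $n-1$, however, and the CNM algorithm can then
need quadratic time on a sparse network.  The problem also arises in
practice: Wakita and Tsurumi~\cite{WT07} found that unbalanced joins slow
the algorithm severely on large social networks.  The usual remedies either
alter the order of the joins~\cite{WT07,SC08} or optimize $Q$ in another
way~\cite{BGLL08,TWE19}, so they do not compute the greedy dendrogram.  One
might suspect that this is unavoidable.  For the closely related method of
average linkage, Dhulipala \textit{et al.}~\cite{Dhulipala21} achieve time
$n\sqrt m$ up to logarithmic factors, and Bateni \textit{et
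al.}~\cite{Bateni24} give evidence that near-linear time is impossible on
weighted networks.

In this paper we show that the exact greedy dendrogram of any unweighted
network can be computed in worst-case time $\Ord(m\log^2n)$, or
$\Ord(n\log^2n)$ if the network is sparse.  Since $h\ge\log_2n$ for a
connected network, the best case of the CNM bound thus becomes a guarantee
for all inputs.  It is within a factor $\log^2n$ of the time needed to read
the network.  For weighted networks we reduce the worst case on sparse
inputs from quadratic to $\Ord(n^{3/2}\log n)$, and we prove a conditional
lower bound with the same exponent for combinatorial algorithms.

The parts from which the algorithm is built have precedents.  Keeping
outdated values as upper bounds, and recomputing one only when it reaches
the top of a queue, goes back to Minoux~\cite{Minoux78}.  Assigning each
edge to one of its ends, so that the growth of that end requires no update,
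is the approach of Ref.~\cite{Dhulipala21}.  Merging the smaller row of a
matrix into the larger is suggested in Ref.~\cite{CNM04}, and we use the
convex hull data structure of Brodal and Jacob~\cite{BJ02}.  Our main
contribution is the proof that, when these parts are suitably combined, the
greedy rule and the integrality of edge counts together limit the number of
recomputations to $\Ord(m\log m)$.

\section{The algorithm}
\label{sec:alg}
Consider an undirected network on the vertices $1,\ldots,n$.  Self-edges
and multiple edges are allowed, and $m$ counts edges with multiplicity.
Isolated vertices play no part and are discarded, so $n\le2m$.  As usual,
an arithmetic operation on $\Ord(\log m)$-bit integers takes constant time.

For a community $A$, let its \emph{degree} $d_A$ be the sum of the degrees
of its vertices, and let $m_A$ be the number of edges inside it.  The
modularity~\cite{NG04} of a division into communities is
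\begin{equation}
Q=\sum_A\biggl[\frac{m_A}{m}-\Bigl(\frac{d_A}{2m}\Bigr)^2\biggr].
\end{equation}
If $w(A,B)$ edges run between $A$ and $B$, joining them changes $Q$ by
$g(A,B)/m$, where
\begin{equation}
g(A,B)=w(A,B)-c\,d_Ad_B,\qquad c=\frac1{2m}.
\label{gain}
\end{equation}
We call $g$ the \emph{gain}.  It is additive:
\begin{equation}
g(A\cup B,C)=g(A,C)+g(B,C).
\label{add}
\end{equation}
A pair with $w(A,B)>0$ is a \emph{link} of weight $w(A,B)$.  The greedy
method joins the ends of a link of largest gain, and repeats until no links
remain.  To make its output unique we label each community by its
lowest-numbered vertex and, among links of equal gain, prefer the one whose
sorted pair of labels is lexicographically first.

We call the division after $t$ joins \emph{state}~$t$, and write $g^*_t$
for the largest gain of a link in that state.  Unlinked pairs have negative
gain, so by Eq.~\eqref{add}, once no link has positive gain none ever has
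again~\cite{CNM04}.  The first state with no positive gain therefore
maximizes $Q$ along the run.  We call it the \emph{peak division}.

It will be important to follow individual links through time.  When $A$ and
$B$ are joined, the link between them ends.  If a third community $C$ is
linked to just one of them, that link continues as the link between $A\cup
B$ and~$C$.  If $C$ is linked to both, the two links end and a new one is
born, an event we call a \emph{fusion}.  During the life of a link its
weight is thus constant and its gain never increases.

Our algorithm stores one \emph{record} for each link.  To \emph{write} the
record, we name the end of larger degree (either end, if they are equal)
the \emph{holder}~$H$ and the other end the \emph{guest}~$G$.  We then file
with the holder the weight $w$ and the guest's present degree $\bar d$ and
label~$\bar\lambda$.  The stored values are not corrected when the guest
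grows.  The record is \emph{fresh} as long as $\bar d=d_G$, and
\emph{stale} afterward.  Its \emph{key} is
\begin{equation}
K=w-c\,d_H\bar d,
\end{equation}
where $d_H$ is always the current degree of the holder.  The algorithm is
as follows.
\begin{enumerate}
\item Write a record for every link of state~0.
\item Stop if there are no records.  Otherwise find the record of largest
key, breaking ties by the sorted pair formed from $\bar\lambda$ and the
holder's current label.
\item If this record is stale, write it anew and return to step~2.  We call
this a \emph{refresh}.
\item If it is fresh, delete it and join its ends $A$ and $B$, named so
that $d_A\le d_B$.  We say that $B$ \emph{absorbs} $A$: the union keeps the
identity of $B$, with updated degree and label.  For each other neighbor
$C$ of $A$, delete the record for $A$ and $C$, and the record for $B$ and
$C$ if there is one, and write a record for the link between the union
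and~$C$.  We call these writes \emph{forced}.  Leave all other records
alone and return to step~2.
\end{enumerate}
A forced write is counted as belonging to the state that follows the join.
A record just written stays fresh at least until the next join, so no link
is written twice in one state, and the algorithm terminates.

To see that it makes the right joins, let $g_t$ be the gain of some link in
state~$t$, and suppose its record was last written in state $s\le t$.  Both
ends can only have grown since then, so the current key satisfies
\begin{equation}
g_t\le K\le g_s,
\label{sandwich}
\end{equation}
with equality on the left exactly when the record is fresh.  If the record
found in step~2 is fresh, its gain is therefore at least that of every
other link.  Any link tied with it must also have key equal to gain, so
that link's record is fresh and its stored label is correct.  Hence ties
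too are broken as the greedy method requires.

Step~2 is carried out geometrically.  Write $c=p/q$ with positive integers
$p$ and~$q$, and represent each record held by $H$ as the point
\begin{equation}
(x,y)=\bigl(\bar d,\;(n+1)qw-\bar\lambda\bigr).
\end{equation}
Then
\begin{equation}
y-(n+1)p\,d_H\,x=(n+1)qK-\bar\lambda.
\label{linear}
\end{equation}
Here $qK$ is an integer and $1\le\bar\lambda\le n$.  The labels stored at
$H$ are distinct, since each is a vertex of a different guest.  The best
record of $H$ is thus the unique point that maximizes the linear
function~\eqref{linear}.  When $H$ grows the function changes, but the
points do not.

Brodal and Jacob~\cite{BJ02} give a deterministic structure that stores $k$
points of the plane in space $\Ord(k)$, inserts or deletes a point in
amortized time $\Ord(\log k)$, and finds the extreme point in any given
direction in time $\Ord(\log k)$.  It evaluates only polynomials of
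constant degree in the coordinates, so it can be run in exact integer
arithmetic.  We give each community one such structure for the records it
holds, and a balanced search tree of all its links, indexed by neighbor and
pointing to their records.  A global heap contains the best record of each
holder.  We recompute a holder's entry, with one extreme-point query,
whenever it grows or its set of records changes.

All these structures have at most $n$ entries, and each record written is
deleted once.  Every write and every join therefore accounts for a constant
number of operations of cost $\Ord(\log n)$.  The space used is $\Ord(m)$,
and if there are $X$ writes in all, the running time is
\begin{equation}
\Ord\bigl((m+X)\log n\bigr).
\label{time}
\end{equation}

It remains to bound $X$.  The danger is a link whose gain stays just below
the maximum while both decline, so that it is refreshed again and again.
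Roughly speaking, this cannot go on for the following reason.  A link's
gain declines slowly only if its guest grows by small joins.  The gain of a
small join lies just below an integer, so the link's gain must lie just
below that integer too, and the same join then pushes it further away.

To make this precise, let $P$ be the product of the degrees of the ends of
a link, so that $g=w-cP$.  Define the \emph{level} $\kappa$ of the link to
be the least nonnegative integer strictly greater than~$g$, and its
\emph{deficit} to be $\rho=\kappa-g$.  Since $w$ is itself a nonnegative
integer greater than~$g$, we have $\kappa\le w$.  Also $P\le m^2$, because
the two degrees sum to at most $2m$.  Hence
\begin{equation}
0<\rho\le cP\le cm^2.
\label{range}
\end{equation}
The level never rises during the life of a link.  A \emph{spell} of a link
is a maximal run of states in which it exists and has the same level.
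Within a spell, for states $s\le t$,
\begin{equation}
\rho_t-\rho_s=c\,(P_t-P_s)\ge0.
\label{growth}
\end{equation}

\begin{lemma}
\label{lem:spells}
All links together have at most $3m$ spells.
\end{lemma}

\begin{pf}
A spell begins when a link is born or when its level drops.  There are at
most $m$ links in state~0, and each fusion reduces their number by one, so
at most $2m$ links are ever born.

Now consider the sum of the levels of all existing links.  It is
nonnegative, and in state~0 it is at most~$m$, since $\kappa\le w$.
Removing the link that is joined does not increase the sum.  Neither does a
fusion: by Eq.~\eqref{add} the new link has gain
$g_1+g_2<\kappa_1+\kappa_2$, so its level is at most $\kappa_1+\kappa_2$.
Each drop in the level of a continuing link lowers the sum by at least one.
There are therefore at most $m$ drops.
\end{pf}

\begin{lemma}
\label{lem:double}
Suppose that three successive writes of a link occur in states $r<s<t$ of
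the same spell.  Then $\rho_t\ge2\rho_r$.
\end{lemma}

\begin{pf}
Suppose first that the write in one of the states $u\in\{s,t\}$ is forced.
One end of the link has then just been absorbed by a community of at least
the same degree, so $P_u\ge2P_{u-1}$.  Equations~\eqref{growth}
and~\eqref{range} give $\rho_u\ge\rho_{u-1}+cP_{u-1}\ge2\rho_{u-1}$.  As
$r\le u-1$ and $u\le t$, the claim follows.

Suppose now that the writes in states $s$ and $t$ are both refreshes, and
let $\kappa$ be the level of the spell.  When the record was selected in
state~$s$ its key was the largest, and hence at least~$g^*_s$.  By
Eq.~\eqref{sandwich} that key was at most~$g_r$.  Thus
\begin{equation}
g^*_s\le\kappa-\rho_r.
\label{top}
\end{equation}
Let $H$ and $G$ be the holder and guest chosen by the write in state~$s$,
as they are in that state, so that $d_G\le d_H$.  The record is stale in
state~$t$, so by then $G$ has grown into a community $G'$ of degree
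$d_G+\delta$, with $\delta>0$.  By Eq.~\eqref{growth},
\begin{equation}
\rho_t-\rho_s\ge c\,d_H\delta.
\label{push}
\end{equation}
If $\delta\ge d_G$, the right-hand side is at least $cP_s\ge\rho_s$, so
$\rho_t\ge2\rho_s\ge2\rho_r$.  Assume then that $\delta<d_G$.

The community $G'$ is a union of two or more communities of state~$s$.  One
is~$G$, and each of the others has degree at most~$\delta$.  Consider the
earliest of the joins that assemble $G'$ from them.  It is made in a state
$u$ with $s\le u<t$.  Being the earliest, it unites two linked communities
$Y$ and $Z$ that already existed in state~$s$.  Both have degree at most
$d_H$, and at least one has degree at most~$\delta$, so
\begin{equation}
d_Yd_Z\le d_H\delta.
\label{small}
\end{equation}
This join was available in state~$s$, and it was the greedy choice in
state~$u$, when our link was also available.  With Eq.~\eqref{top}, this
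gives
\begin{equation}
g_u\le g(Y,Z)\le g^*_s\le\kappa-\rho_r.
\label{squeeze}
\end{equation}

We claim that $w(Y,Z)\ge\kappa$.  This is trivial if $\kappa=0$.  Otherwise
$g_u\ge\kappa-1$, since $u$ lies in the spell.  Then
$w(Y,Z)>g(Y,Z)\ge\kappa-1$, and the claim follows because $w(Y,Z)$ is an
integer.  By Eq.~\eqref{squeeze} we now have
\begin{equation}
c\,d_Yd_Z=w(Y,Z)-g(Y,Z)\ge\rho_r.
\end{equation}
Together with Eqs.~\eqref{push} and~\eqref{small}, this gives
$\rho_t\ge\rho_s+\rho_r\ge2\rho_r$.
\end{pf}

Now take a spell containing $j\ge2$ writes.  Between two writes of a link
one of its ends must grow, which raises the integer $P$ by at least one.
The deficit at the second write is therefore at least~$c$.  By
Lemma~\ref{lem:double} it at least doubles with every two further writes,
and by Eq.~\eqref{range} it never exceeds $cm^2$.  Hence
$2^{\lfloor(j-2)/2\rfloor}\le m^2$, so that $j\le4\log_2m+3$.  With
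Lemma~\ref{lem:spells} we obtain
\begin{equation}
X\le3m\,(4\log_2m+3),
\label{writes}
\end{equation}
and Eq.~\eqref{time} gives our main result.

\begin{theorem}
\label{thm:main}
On every unweighted network, the algorithm computes the complete sequence
of greedy joins, and the value of $Q$ after each, deterministically in time
$\Ord(m\log m\log n)$ and space $\Ord(m)$.  In the absence of multiple
edges the time is $\Ord(m\log^2n)$.
\end{theorem}

The structure of Ref.~\cite{BJ02} is intricate.  The simpler one of
Overmars and van Leeuwen~\cite{OvL81}, which has update time
$\Ord(\log^2k)$ and the same query time, can be used in its place at the
cost of one more factor of $\log n$.

The algorithm also applies to networks with positive integer edge weights.
Degrees and link weights are then sums of edge weights, and $c=1/2W$, where
$W$ is the total weight.  Treating weights as multiplicities,
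Theorem~\ref{thm:main} gives time $\Ord(W\log W\log n)$, which is
near-linear whenever the average weight is bounded.  For large weights we
make one change.  Let the \emph{size} of a community be the number of edge
ends in it, ignoring weights, and use size in place of degree in deciding
which end holds a record and which community absorbs the other.  Neither
the proof of correctness nor Eq.~\eqref{time} depends on these choices.
The result is the counterpart for modularity of the average-linkage bound
of Ref.~\cite{Dhulipala21}.

\begin{theorem}
\label{thm:weighted}
On a network with $m$ distinct edges and arbitrary positive integer
weights, this variant computes the greedy joins in $\Ord(n\sqrt m\log n)$
operations, counting arithmetic on the weights at unit cost.
\end{theorem}

\begin{pf}
Call a community big if its size exceeds $\sqrt m$, and small otherwise.
Any family of disjoint big communities has fewer than $2\sqrt m$ members,
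and a small community has at most $\sqrt m$ links.

No community $B$ is ever the guest in more than $3\sqrt m$ records.  Those
written while $B$ was big have distinct big holders, and so number fewer
than $2\sqrt m$.  The rest all existed in the most recent state in which
$B$ was small, and so number at most~$\sqrt m$.  A join makes a record
stale only if its guest is the absorbing community.  There are therefore at
most $3n\sqrt m$ refreshes.

Absorbing a small community forces at most $\sqrt m$ writes.  Absorbing a
big one forces at most~$n$, and happens only when both communities are big.
There are fewer than $2\sqrt m$ such joins, because the minimal big
communities of the dendrogram are disjoint.  Forced writes thus number at
most $3n\sqrt m$.  Adding at most $m\le n\sqrt m$ initial writes gives
$X\le7n\sqrt m$, and Eq.~\eqref{time} completes the proof.
\end{pf}

\section{Applications}
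We begin with two networks on which the algorithm can be followed by hand.
The first is a star with $n\ge3$ vertices.  Each join attaches a leaf to
the center and changes the gain of every remaining link.  The CNM algorithm
therefore makes of order $n^2$ updates, and so would a scheme that kept
outdated gains in a single heap.  In our algorithm the center holds every
record, no record becomes stale, and the time is $\Ord(n\log n)$.

The second is a complete graph on $N\ge2$ hubs with $N$ leaves attached to
each hub, so that $m$ is of order~$N^2$.  While only leaves have been
absorbed, a link to a leaf has gain at least $1-c(3N-2)$, and a link
between hubs has key at most $1-c(2N-1)^2$, which is smaller.  The first
$N^2$ joins therefore absorb the leaves.  Hubs of smaller degree go first,
so these joins fall into $N$ rounds in each of which every hub grows once.
Had we corrected records as soon as they became stale, every link between
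hubs would have been rewritten in every round, for a total of order
$m^{3/2}$ writes.  Our algorithm makes no writes at all during these joins.
The two examples show why it uses both convex hulls and delayed
corrections.

The algorithm can also be applied to other quality functions.  The
derivation of Eq.~\eqref{writes} never used the value of~$c$, only that it
is positive.  Of the degrees it used only that they are positive integers
that add under joins and total at most~$2m$.  Theorem~\ref{thm:main}
therefore holds for modularity with a resolution parameter
$\gamma$~\cite{RB06}, for which $c=\gamma/2m$.  It holds as well for the
constant Potts model~\cite{TDN11}, for which $c=\gamma$ and $d_A$ is the
number of vertices in~$A$.  In both cases $\gamma$ may be any ratio of
positive $\Ord(\log m)$-bit integers, and the bound on the number of writes
does not depend on it.

Finally, we ask whether near-linear time can be achieved for general
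weights.  We show that this would have strong consequences, because on a
weighted network the greedy method can be made to search for triangles.
The idea of testing one vertex per round, by feeding pendant vertices to a
dense core, is taken from the reduction of Bateni \textit{et
al.}~\cite{Bateni24} for average linkage.  Our construction stores the
input in the degrees of the pendants, and the answer can be read from the
peak division alone.

Let $N\ge2$ and $R\ge1$ be integers, and let $b$ be a symmetric $N\times N$
integer matrix with $0\le b_{ij}\le R$ and $b_{ii}=R$.  A \emph{light
triangle} is a triple $i,j,r$ with $i\ne j$ and
\begin{equation}
S_{ijr}\equiv b_{ij}+b_{ir}+b_{jr}<R.
\end{equation}
Its three indices are necessarily distinct.  Detecting a triangle in a
graph is the case $R=1$, with $b_{ij}=0$ on the edges and $1$ elsewhere.
Detecting a triangle of negative total weight, for edge weights in
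$[-V,V]$, is the case $R=3V$, with $V$ added to each weight and $b_{ij}=R$
for missing edges.

\begin{theorem}
\label{thm:lower}
From $b$ one can construct, in $\Ord(N^2)$ operations, a weighted network
whose peak division reveals whether $b$ has a light triangle.  The network
has $2(N^2+N+1)$ vertices, at most $3N^2$ edges, no self-edges, and
positive integer weights of total $\Ord(R^4N^4)$.
\end{theorem}

\begin{pf}
Put $L=2R(N+2)$, so that $L\ge8$ and $N<L/2$, and let
\begin{equation}
U=40L,\qquad D=4UL^2,\qquad M=U^2L^2.
\end{equation}
Set $b_{i,N+1}=R$, and define
\begin{gather}
y_{ir}=2Rr+b_{ir},\qquad z_{ir}=y_{i,r+1}-y_{ir},\\
\theta_r=16R(N+1-r).
\end{gather}
Then $0<y_{ir}<L$ for $1\le r\le N+1$, and $R\le z_{ir}\le3R<L$ for $1\le
r\le N$.

The network is made of \emph{units}, each consisting of two vertices joined
by an \emph{inner} edge.  All other edges are called \emph{outer} and are
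attached to the first vertex of a unit.  There are $N$ hub units, hub $i$
having total degree $D+Uy_{i1}$, and $N^2$ pendant units, pendant $(i,r)$
having total degree $Uz_{ir}$ for $1\le i,r\le N$.  One further unit has no
outer edges and brings the sum of all degrees to~$M$, so that $c=1/M$.
Every two hubs $i$ and $j$ are connected with weight
\begin{equation}
16L^2+\theta_0+4(R-b_{ij})-2<17L^2,
\end{equation}
and hub $i$ is connected to pendant $(i,r)$ with weight
\begin{equation}
\theta_r+4z_{ir}<8L.
\end{equation}

The inner weight of a unit is half of what remains of its degree when its
outer weights are subtracted.  All the degrees and outer weights are even,
so this is an integer.  For a pendant it is at least $(40L-8L)/2=16L$.  For
a hub the outer weights total less than $N(17L^2+8L)\le9L^3$, while
$D=160L^3$, so the inner weight exceeds $75L^3$.  Hubs and pendants
together have degree less than $N(D+UL)\le100L^4$, while $M=1600L^4$, so
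the inner weight of the last unit exceeds $750L^4$.  The number of edges is
$\binom N2+2N^2+N+1\le3N^2$, and the total weight is $M/2$.

Say that hub $i$ is at \emph{stage} $r$ if its community consists of its
own unit and the pendants $(i,1),\ldots,(i,r-1)$.  This community has
degree $D+Uy_{ir}$.  Our parameters satisfy
\begin{align}
c\,(D+Uy)(D+Uy')&=16L^2+4(y+y')+yy'/L^2,\nonumber\\
c\,(D+Uy)\,Uz&=4z+yz/L^2.
\end{align}
The gain between two hubs $i$ and $j$ that are both at stage~$r$ is
therefore
\begin{equation}
\theta_r+4(R-S_{ijr})-2-\epsilon,\qquad0<\epsilon<1.
\label{hubhub}
\end{equation}
The gain between hub $i$, at any stage up to $r$, and the whole pendant
$(i,r)$ is
\begin{equation}
\theta_r-\epsilon',\qquad0<\epsilon'<1.
\label{hubpend}
\end{equation}

The greedy method first joins the two vertices of every unit.  Indeed, no
vertex has degree above $M/2$, since there are no self-edges, and the
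second vertex of a unit has degree equal to the inner weight.  An inner
edge thus has gain at least half its weight.  As long as only inner edges
have been joined, each outer link has gain less than its original weight.
Any remaining inner edge of a hub then has gain above $37L^3$ and beats
every outer link.  Once all hubs are at stage~1, all outer links have gain
below $8L$, by Eq.~\eqref{hubhub} and the bound on the pendant weights.
The remaining inner edges have gain at least $8L$, so they are taken next.

Suppose now that all units are whole and all hubs are at stage $r\le N$.
If $S_{ijr}<R$ for some $i\ne j$, the gain~\eqref{hubhub} exceeds
$\theta_r+1$, which is positive and above the gain of every remaining
pendant.  The next join then unites two hubs.  Otherwise every gain between
hubs is below $\theta_r-2$, and these gains only fall as pendants are
absorbed.  By Eq.~\eqref{hubpend} the pendants $(i,r)$ have gains above
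$\theta_r-1>0$, and later pendants have gains below $\theta_r-16$.  The
next $N$ joins therefore bring every hub to stage $r+1$.

If there is a light triangle, two hubs are thus united while all joins so
far have had positive gain, and they share a community in the peak
division.  If there is none, all hubs reach stage $N+1$.  There
$\theta_{N+1}=0$ and $S_{i,j,N+1}\ge2R$, so every remaining gain is
negative by Eq.~\eqref{hubhub}.  The peak division then has the hubs in $N$
different communities.
\end{pf}

An algorithm that found the peak division of sparse weighted networks in
time $\Ord(m^\alpha)$, with $\alpha\ge1$, would thus detect triangles in
time $\Ord(N^{2\alpha})$.  It is a standard conjecture that no
``combinatorial'' algorithm, meaning informally one that avoids fast
algebraic matrix multiplication, multiplies Boolean matrices in time
$\Ord(N^{3-\eta})$ for any $\eta>0$.  Vassilevska Williams and
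Williams~\cite{VW18} showed that this is equivalent to the same statement
for triangle detection.  Under that conjecture no combinatorial algorithm
improves on the exponent $3/2$ that Theorem~\ref{thm:weighted} gives for
sparse networks, even when the total weight is $\Ord(m^2)$.

For unrestricted algorithms we do not claim that this exponent is optimal.
A near-linear algorithm of any kind, however, would detect negative
triangles with polynomially bounded weights in time $N^{2+o(1)}$.  No such
algorithm is known, and the first with exponent below~3 appeared only
recently~\cite{AV26}.

\section{Conclusions}
We have shown that Newman's greedy method for finding communities can be
carried out exactly in time $\Ord(m\log^2n)$ on every unweighted network.
This removes the dependence on the depth of the dendrogram from the bound
of Clauset, Newman, and Moore, and lowers the worst case on sparse networks
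from quadratic to near-linear.  The same holds at any resolution and for
the constant Potts model.  With general weights the time on sparse networks
is $\Ord(n^{3/2}\log n)$, and the exponent is conditionally optimal among
combinatorial algorithms.

Since the joins are unchanged, the communities found have the same
strengths and weaknesses as those of the original method.  Our results are
also purely theoretical: we have not implemented the algorithm, and its
speed in practice remains to be measured.  It would be interesting to know
whether one of the two logarithmic factors can be removed, and whether the
argument extends to directed networks, where each community has two degrees
rather than one.

\begin{thebibliography}{99}

\bibitem{GN02}
M. Girvan and M. E. J. Newman, Community structure in social and biological
networks. Proc. Natl. Acad. Sci. USA \textbf{99}, 7821 (2002).

\bibitem{NG04}
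M. E. J. Newman and M. Girvan, Finding and evaluating community structure
in networks. Phys. Rev. E \textbf{69}, 026113 (2004).

\bibitem{Fortunato10}
S. Fortunato, Community detection in graphs. Phys. Rep. \textbf{486}, 75
(2010).

\bibitem{Newman04}
M. E. J. Newman, Fast algorithm for detecting community structure in
networks. Phys. Rev. E \textbf{69}, 066133 (2004); arXiv:cond-mat/0309508.

\bibitem{CNM04}
A. Clauset, M. E. J. Newman, and C. Moore, Finding community structure in
very large networks. Phys. Rev. E \textbf{70}, 066111 (2004).

\bibitem{Bench26}
From heuristics to graph neural networks: A systematic experimental
benchmark of modularity-based graph clustering. arXiv:2612.18459 (2026).

\bibitem{WT07}
K. Wakita and T. Tsurumi, Finding community structure in mega-scale social
networks. arXiv:cs/0702048 (2007).

\bibitem{SC08}
P. Schuetz and A. Caflisch, Efficient modularity optimization by multistep
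greedy algorithm and vertex mover refinement. Phys. Rev. E \textbf{77},
046112 (2008).

\bibitem{BGLL08}
V. D. Blondel, J.-L. Guillaume, R. Lambiotte, and E. Lefebvre, Fast
unfolding of communities in large networks. J. Stat. Mech. P10008 (2008).

\bibitem{TWE19}
V. A. Traag, L. Waltman, and N. J. van Eck, From Louvain to Leiden:
Guaranteeing well-connected communities. Sci. Rep. \textbf{9}, 5233 (2019).

\bibitem{Dhulipala21}
L. Dhulipala, D. Eisenstat, J. {\L}\c{a}cki, V. Mirrokni, and J. Shi,
Hierarchical agglomerative graph clustering in nearly-linear time.
arXiv:2106.05610 (2021).

\bibitem{Bateni24}
M. Bateni, L. Dhulipala, K. N. Gowda, D. E. Hershkowitz, R. Jayaram, and
J. {\L}\c{a}cki, It's hard to HAC with average linkage! arXiv:2404.14730
(2024).

\bibitem{Minoux78}
M. Minoux, Accelerated greedy algorithms for maximizing submodular set
functions. In \textit{Optimization Techniques}, Lecture Notes in Control
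and Information Sciences \textbf{7}, p.~234, Springer, Berlin (1978).

\bibitem{BJ02}
G. S. Brodal and R. Jacob, Dynamic planar convex hull. In
\textit{Proceedings of the 43rd IEEE Symposium on Foundations of Computer
Science}, p.~617 (2002).  See Theorem~1 and Sec.~2.2 of the full version,
arXiv:1902.11169.

\bibitem{OvL81}
M. H. Overmars and J. van Leeuwen, Maintenance of configurations in the
plane. J. Comput. Syst. Sci. \textbf{23}, 166 (1981).

\bibitem{RB06}
J. Reichardt and S. Bornholdt, Statistical mechanics of community
detection. Phys. Rev. E \textbf{74}, 016110 (2006).

\bibitem{TDN11}
V. A. Traag, P. Van Dooren, and Y. Nesterov, Narrow scope for
resolution-limit-free community detection. Phys. Rev. E \textbf{84}, 016114
(2011).

\bibitem{VW18}
V. Vassilevska Williams and R. R. Williams, Subcubic equivalences between
path, matrix, and triangle problems. J. ACM \textbf{65}, 27 (2018).

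\bibitem{AV26}
J. Alman and V. Vassilevska Williams, Truly subquadratic 3SUM and truly
subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783
(2026).

\end{thebibliography}

\end{document}
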